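\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Optimal Regret Lower Bounds\\ in Matrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players with $m$ and $n$ actions repeatedly play a zero-sum game whose payoff matrix they do not know.
\citet{tsuchiya26} proved that any deterministic learning dynamic can be forced to incur regret $\Omega(\log\min\{m,n\})$, and regret $\Omega(\sqrt{\log m\log n})$ unless $m$ and $n$ are extremely unbalanced.
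We give a simpler proof of both theorems, with no loss in the constants or in the range of parameters.
The main step eliminates one round of play.
It keeps the third of the rows on which the current strategy has the least weight, and fills in the other rows so that they cancel the kept ones.
Applying this step to both players proves the first theorem, with no other ingredient.
Applying it to one player, and using a shortened form of Tsuchiya's multiplicative comparator for the other, proves the second.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a repeated matrix game, two players choose mixed strategies $x_t$ and $y_t$ in each of $T$ rounds.
All they learn about the $m\times n$ payoff matrix $A$ is the products $Ay_t$ and $A^\top x_t$.
The sum of their regrets, divided by $T$, is the duality gap of their average strategies, so small regret means fast convergence to equilibrium \citep{freund99}.

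When both players run optimistic Hedge, their regrets stay $O(\log(mn))$ however long they play \citep{rakhlin13,syrgkanis15}.
Tuning the learning rates to both dimensions gives $O(\sqrt{\log m\log n})$ \citep{tsuchiya25}.

\citet{tsuchiya26} recently showed that, for most $m$ and $n$, no deterministic dynamic does better.
That proof builds the hard matrix as a sum
\begin{equation}\label{eq:sum}
A=\frac13\sum_{t}(u_t-u_{t-1})v_t^\top .
\end{equation}
Each $u_t$ is found as an extreme point of a section of a cube by $t$ hyperplanes, one for each strategy played so far.
A count of the coordinates lost in each round shows that one coordinate stays equal to $1$, and a bound on the variation of every coordinate over time shows that $A$ is bounded.
All of this tracks the whole history of play, which leads us to ask:
\begin{center}
\emph{Can the hard matrix be built by eliminating one round at a time?}
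\end{center}

\paragraph{Contributions of this paper.}
We show that it can.
Given a vector $x$, we write down a matrix $P$ with $P^\top x=0$ that is the identity on the lightest third of the coordinates of $x$.
Its other rows have $\ell_1$-norm at most $1/2$.
For a vector $v$ with entries in $[-1,1]$, the map
\begin{equation}\label{eq:R}
R_{P,v}(B)=P\Bigl(B+\frac13\one v^\top\Bigr)-\frac13\one v^\top
\end{equation}
then embeds a game $B$ in a game with three times as many rows, in which playing $x$ reveals nothing about $B$.
The payoffs remain in $[-1,1]$ because $\frac12\cdot\frac43+\frac13=1$ (Lemma~\ref{lem:embed}).
Since $B$ is an arbitrary matrix with entries in $[-1,1]$, the step can be repeated on $B$, and no constraint from $x$ has to be carried forward.
This one formula replaces the extreme points $u_t$, the count of lost coordinates, and the variation bound.

Using \eqref{eq:R} on both the rows and the columns gives the bound $\Omega(\log\min\{m,n\})$ (Theorem~\ref{thm:pure}).
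For the bound $\Omega(\sqrt{\log m\log n})$, we use it on the rows and take a mixed comparator on the columns (Theorem~\ref{thm:mixed}).
The two results imply Theorems~1 and~2 of \citet{tsuchiya26} as stated there (Corollary~\ref{cor:full}).
The proofs invoke no result from the literature.

\paragraph{Related work.}
The lower bounds are due to \citet{tsuchiya26}, and we use two ideas from that paper.
One is to compare the players with a planted equilibrium of value zero.
The other is to grow the mixed comparator by multiplicative updates along vertices of sections of the cube, while controlling its Euclidean norm.
Our Lemma~\ref{lem:product} is a shortened version of Lemma~4 there, and we claim no new idea for it.
It uses a constant step size, and the Pythagorean theorem takes the place of a choice of signs.
The resulting comparator is a Riesz product \citep{riesz18}, and the count of fractional coordinates in its proof is the standard one from linear programming and discrepancy theory \citep{beck81}.

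Telescoping sums like \eqref{eq:sum} were used earlier by \citet{kornowski26} for query lower bounds.
When expanded, our matrix for Theorem~\ref{thm:mixed} also has the form \eqref{eq:sum}, with different vectors $u_t$, although the proof never needs the expansion.
Fixing an instance while the algorithm runs is the resisting oracle method of \citet{nemirovski83}.
In Euclidean problems, one classically passes to a smaller instance after each query by a rotation \citep{nemirovsky92}.
As \citet{hadiji23} point out, the simplex lacks this symmetry.
The map \eqref{eq:R} is our substitute for it.
Keeping the actions of least weight is a familiar move for an adversary in prediction with expert advice; see \citet{cesabianchi06} for that setting.

\section{Problem Setting and Preliminaries}\label{sec:setting}
We work in the model of \citet{tsuchiya26}.
Let $[n]=\{1,\dots,n\}$, and let $\Delta_n$ be the probability simplex in $\R^n$.
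The symbols $\one$ and $e_i$ stand for the vector of ones and the $i$-th unit vector of whichever dimension fits.
Inequalities between vectors are coordinatewise, and $\log$ is the natural logarithm.

\paragraph{Setup.}
Fix $A\in[-1,1]^{m\times n}$.
In round $t\in[T]$, the maximizing player picks $x_t\in\Delta_m$, the minimizing player picks $y_t\in\Delta_n$, and the feedback is $(Ay_t,A^\top x_t)$.
The individual regrets after $H$ rounds are
\[
\Reg^x_H=\max_{x\in\Delta_m}\sum_{t=1}^H\langle x-x_t,Ay_t\rangle,
\qquad
\Reg^y_H=\max_{y\in\Delta_n}\sum_{t=1}^H\langle x_t,A(y_t-y)\rangle .
\]
We state all bounds for their sum
\begin{equation}\label{eq:social}
\Reg_H=\Reg^x_H+\Reg^y_H
=\max_{x\in\Delta_m,\,y\in\Delta_n}\sum_{t=1}^H\bigl(\langle x,Ay_t\rangle-\langle x_t,Ay\rangle\bigr).
\end{equation}
Each bound, divided by two, then holds for $\max\{\Reg^x_H,\Reg^y_H\}$.

\paragraph{Nash equilibrium.}
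A pair $(x^*,y^*)\in\Delta_m\times\Delta_n$ is a Nash equilibrium of value zero exactly when $Ay^*\le0$ and $A^\top x^*\ge0$.
We call a strategy pure when it is some $e_i$, and an equilibrium pure when both of its strategies are.

\paragraph{Learning dynamics.}
A \emph{deterministic learning dynamic} is any rule that computes $(x_t,y_t)$ from $m$, $n$, $T$, and the earlier strategies and feedback of both players.
In particular, the players may share everything they observe.

\section{Main Results}\label{sec:main}
Throughout, $K,k,T,m,n$ are positive integers.
We begin with games in which both players have many actions.

\begin{theorem}\label{thm:pure}
Let $K\le T$ and $m,n\ge3^K$.
Every deterministic learning dynamic admits a matrix $A\in[-1,1]^{m\times n}$ on which
\[
\Reg_H\ge\frac23\min\{H,K\}\qquad\text{for all }H\in[T].
\]
This matrix has a pure Nash equilibrium of value zero.
\end{theorem}

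The second theorem allows far fewer columns, in exchange for less regret per round.

\begin{theorem}\label{thm:mixed}
Let $K\le T$, $\eta\in(0,1]$, $m\ge3^K$, and $n\ge8K(1+\eta^2)^{K-1}$.
Every deterministic learning dynamic admits a matrix $A\in[-1,1]^{m\times n}$ on which
\[
\Reg_H\ge\frac\eta6\min\{H,K\}\qquad\text{for all }H\in[T].
\]
This matrix has a Nash equilibrium $(x^*,y^*)$ of value zero with $x^*$ pure.
\end{theorem}

The theorems are proved in Sections~\ref{sec:construction}--\ref{sec:mixed}.
Substituting $K=\lceil k/2\rceil$ recovers the two theorems of \citet{tsuchiya26} with their original constants.

\begin{corollary}[{\citealp[Theorems~1 and~2]{tsuchiya26}}]\label{cor:full}
Let $k\le T$ and $m\ge k2^k+1$, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $n\ge k2^k+1$ and $c=1$;
\item $n\ge16k$ and $c=\min\bigl\{1/4,\sqrt{\log(n/k)/(16k)}\bigr\}$.
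\end{enumerate}
Every deterministic learning dynamic admits a matrix $A\in[-1,1]^{m\times n}$ on which
\[
\Reg_H\ge\frac c3\min\{H,k\}\qquad\text{for all }H\in[T].
\]
This matrix has a Nash equilibrium $(x^*,y^*)$ of value zero with $x^*$ pure, and in case (i) $y^*$ is pure too.
\end{corollary}

In case (ii) with $H\ge k$, the bound reads $\frac1{12}\min\{k,\sqrt{k\log(n/k)}\}$.
Another substitution gives the bound that matches optimistic Hedge.
Both substitutions are carried out in Section~\ref{sec:mixed-proof}.

\begin{corollary}[{\citealp[Corollary~3]{tsuchiya26}}]\label{cor:sqrt}
Let $\alpha\in(0,1)$, $m\ge n\ge64^{1/(1-\alpha)}$, $\log m\le n^\alpha$, and $T\ge\log_2m$.
Every deterministic learning dynamic admits a matrix $A\in[-1,1]^{m\times n}$ on which
\[
\Reg_T\ge\frac1{26}\sqrt{(1-\alpha)\log m\log n}.
\]
\end{corollary}

\section{Construction of the Payoff Matrix}\label{sec:construction}
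This section proves the elimination step and describes how both proofs iterate it.

\paragraph{Required properties of the payoff matrix.}
It suffices to find $A\in[-1,1]^{m\times n}$, $i_*\in[m]$, and $y^*\in\Delta_n$ such that the play on $A$ satisfies
\begin{equation}\label{eq:goal}
Ay^*\le0,\qquad A^\top e_{i_*}\ge0,\qquad
\langle e_{i_*},Ay_t\rangle-\langle x_t,Ay^*\rangle=\gamma\quad\text{for }t\in[K],
\end{equation}
where $\gamma=2/3$ and $y^*$ is pure for Theorem~\ref{thm:pure}, and $\gamma=\eta/6$ for Theorem~\ref{thm:mixed}.
Indeed, the two inequalities say that $(e_{i_*},y^*)$ is an equilibrium of value zero.
They also make every summand of \eqref{eq:social} nonnegative at $(x,y)=(e_{i_*},y^*)$, so $\Reg_H\ge\gamma\min\{H,K\}$ for all $H\in[T]$.

\paragraph{Eliminating one round.}
Recall the map $R_{P,v}(B)=P(B+\frac13\one v^\top)-\frac13\one v^\top$ from \eqref{eq:R}.

\begin{lemma}\label{lem:embed}
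Let $M,N$ be positive integers with $M\ge3N$, and let $x\in\R^M$.
There is a matrix $P\in\R^{M\times N}$, with rows of $\ell_1$-norm at most $1$, such that $P^\top x=0$ and the following holds.
For all $d\ge1$, $v\in[-1,1]^d$, and $B\in[-1,1]^{N\times d}$, the matrix $R_{P,v}(B)$ has entries in $[-1,1]$, and every row of $B$ is one of its rows.
\end{lemma}

\begin{proof}
Permute the coordinates so that $x=(a,b)$, where $a$ consists of $N$ entries of smallest absolute value.
Then $\|a\|_1\le\frac12\|b\|_1$.
Take
\[
P=\begin{pmatrix}I_N\\[2pt] -\sgn(b)\,a^\top/\|b\|_1\end{pmatrix},
\]
with lower block zero if $b=0$, in which case $x=0$.
We have $P^\top x=a-a=0$.
The first $N$ rows of $R_{P,v}(B)$ form $B$.
The remaining rows of $P$ have $\ell_1$-norm at most $\frac12$, so the remaining entries of $R_{P,v}(B)$ are at most $\frac12\cdot\frac43+\frac13=1$ in absolute value.
\end{proof}

\paragraph{Construction.}
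Put $m_0=m$, $m_t=3^{K-t}$ for $t\in[K]$, and $U_0=I_m$.
We simulate the dynamic with horizon $T$, doing the following in rounds $t=1,\dots,K$.
\begin{enumerate}
\item Obtain $(x_t,y_t)$ from the dynamic.
\item\label{step:P} Apply Lemma~\ref{lem:embed} to $U_{t-1}^\top x_t$ to get $P_t\in\R^{m_{t-1}\times m_t}$, and set $U_t=U_{t-1}P_t$.
\item Fix an affine map $F_t$ from matrices with $m_t$ rows to matrices with $m_{t-1}$ rows, as specified in Section~\ref{sec:pure} or~\ref{sec:mixed}.
\item Return the feedback $(A_ty_t,A_t^\top x_t)$ of the matrix $A_t=F_1\circ\dots\circ F_t(0)$.
\end{enumerate}
Afterwards, define the payoff matrix from the inside out:
\[
B_K=0,\qquad B_{t-1}=F_t(B_t)\quad\text{for }t=K,\dots,1,\qquad A=B_0 .
\]
Thus $A-A_t$ is the image of $B_t$ under the linear part of $F_1\circ\dots\circ F_t$.
In each proof we will check that
\begin{equation}\label{eq:consistent}
(A-A_t)y_t=0,\qquad (A-A_t)^\top x_t=0\qquad\text{for }t\in[K].
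\end{equation}
The simulated feedback is then the true feedback of $A$.
Because the dynamic is deterministic, induction on $t$ shows that its first $K$ rounds on $A$ are the simulated ones.

Step~\ref{step:P} gives $U_t^\top x_t=0$.
Since $m_K=1$, the product $u=P_1\cdots P_K=U_tP_{t+1}\cdots P_K$ is a column vector, and none of the matrices $P_t$ increases the $\ell_\infty$-norm.
Hence
\begin{equation}\label{eq:u}
u\in[-1,1]^m,\qquad \langle x_t,u\rangle=0\quad\text{for }t\in[K].
\end{equation}

\section{Proof of Theorem~\ref*{thm:pure}}\label{sec:pure}
We apply the elimination step to the rows with $v=\one$ and to the columns with $v=-\one$.
Each side contributes $1/3$ to the constant $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Carry out Step~\ref{step:P} for the strategies $y_t$ as well, with $n$ in place of $m$.
This gives matrices $Q_t$ and $V_t=Q_1\cdots Q_t$ with $V_t^\top y_t=0$.
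As in \eqref{eq:u}, the vector $w=V_K$ lies in $[-1,1]^n$ and is orthogonal to $y_1,\dots,y_K$.
Set
\[
C_t(B)=R_{Q_t,-\one}(B^\top)^\top,\qquad F_t(B)=R_{P_t,\one}\bigl(C_t(B)\bigr).
\]
Here $B_K$ is the $1\times1$ zero matrix, and $A\in[-1,1]^{m\times n}$ by Lemma~\ref{lem:embed}.
The linear part of $F_t$ is $B\mapsto P_tBQ_t^\top$.
So $A-A_t=U_tB_tV_t^\top$, which gives \eqref{eq:consistent}.

By Lemma~\ref{lem:embed}, a column $b$ of $B_t$ is also a column of $C_t(B_t)$, so $P_t(b+\frac13\one)-\frac13\one$ is a column of $B_{t-1}$.
Similarly, a row $a$ of $B_t$, written as a column vector, gives the row $Q_t(a-\frac13\one)+\frac13\one$ of $C_t(B_t)$, which is also a row of $B_{t-1}$.
Starting from $a=b=0$ in $B_K$, we arrive at a column $j_*$ and a row $i_*$ of $A$ with
\[
Ae_{j_*}=\frac13(u-\one)\le0,\qquad A^\top e_{i_*}=\frac13(\one-w)\ge0 .
\]
For $t\in[K]$, we have $\langle x_t,u\rangle=\langle y_t,w\rangle=0$, and therefore $\langle x_t,Ae_{j_*}\rangle=-\frac13$ and $\langle e_{i_*},Ay_t\rangle=\frac13$.
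This is \eqref{eq:goal} with $y^*=e_{j_*}$ and $\gamma=2/3$.
\end{proof}

\begin{remark}
For $K=1$, $m=n=3$, and uniform $x_1$ and $y_1$, the construction gives $P_1=Q_1=(1,-\frac12,-\frac12)^\top$ and
\[
A=\begin{pmatrix}0&1/2&1/2\\-1/2&-3/4&-3/4\\-1/2&-3/4&-3/4\end{pmatrix}.
\]
The first row averages to $1/3$ and the first column to $-1/3$.
\end{remark}

\section{Proof of Theorem~\ref*{thm:mixed}}\label{sec:mixed}
Now there may be too few columns to discard two thirds of them in each round.
We keep them all and let the vector $v$ in \eqref{eq:R} change with $t$.
The vectors $v_t$ must be orthogonal to the earlier strategies $y_s$, and they must all have the same positive inner product with one distribution $y^*$.

\subsection{Construction of the mixed comparator}
Following \citet{tsuchiya26}, we build $y^*$ by multiplicative updates.
The outcome is the product $y^*(j)=\frac1n\prod_{t=1}^K(1+\eta v_t(j))$.

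\begin{lemma}\label{lem:product}
Let $\eta\in(0,1]$ and $n\ge8K(1+\eta^2)^{K-1}$, and let $y_1,y_2,\ldots\in\R^n$ arrive one at a time.
For $t\in[K]$, one can choose $v_t\in[-1,1]^n$, determined by and orthogonal to $y_1,\dots,y_{t-1}$, so that some $y^*\in\Delta_n$ satisfies $\langle y^*,v_t\rangle=\eta/2$ for all $t\in[K]$.
\end{lemma}

\begin{proof}
Write $\odot$ for the coordinatewise product, and put $v_0=\one$ and $p_0=\one/n$.
Along with $v_t$, we construct $p_t\in\Delta_n$ with $\|p_t\|_2^2\le(1+\eta^2)^t/n$.

At step $t\in[K]$, write $p=p_{t-1}$, so that $\|p\|_2^2\le1/(8K)$.
Consider the $2t$ homogeneous linear equations
\begin{equation}\label{eq:system}
v\perp y_1,\dots,y_{t-1},\qquad p\odot v\perp p,\,v_0,\dots,v_{t-1}.
\end{equation}
Their solutions in $[-1,1]^n$ form a polytope containing $0$; let $v$ be any vertex.
At most $2t$ coordinates of $v$ lie in $(-1,1)$.
Otherwise \eqref{eq:system} would have a nonzero solution supported on these coordinates, and $v$ could move along it in both directions.
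By the Cauchy--Schwarz inequality, these coordinates have $p$-mass at most $\sqrt{2t}\,\|p\|_2\le\frac12$, so $\langle p\odot v,v\rangle\ge\frac12$.
Shrink $v$ to a multiple $v_t$ with $\langle p\odot v_t,v_t\rangle=\frac12$, and set
\[
p_t=p+\eta\,p\odot v_t\ge0 .
\]
The increment is orthogonal to $v_0=\one$, so $p_t\in\Delta_n$.
It is orthogonal to $p$, so $\|p_t\|_2^2\le(1+\eta^2)\|p\|_2^2$.
This completes step $t$.

Since $\langle p,v_t\rangle=\langle p\odot v_t,v_0\rangle=0$, we have $\langle p_t,v_t\rangle=\eta/2$.
All later increments are orthogonal to $v_t$ by \eqref{eq:system}, so $y^*=p_K$ has the required property.
\end{proof}

\subsection{Proofs of Theorem~\ref*{thm:mixed} and Corollaries~\ref*{cor:full} and~\ref*{cor:sqrt}}\label{sec:mixed-proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Take $v_t$ and $y^*$ from Lemma~\ref{lem:product}, and set $F_t=R_{P_t,v_t}$.
Here $B_K$ is the $1\times n$ zero matrix.
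By Lemma~\ref{lem:embed}, $A$ lies in $[-1,1]^{m\times n}$ and has a zero row $i_*$.
The rows of $B_t$ are linear combinations of $v_{t+1},\dots,v_K$, so $B_ty_t=0$.
As $A-A_t=U_tB_t$ and $U_t^\top x_t=0$, this gives \eqref{eq:consistent}.

Multiplying $B_{t-1}=F_t(B_t)$ by $y^*$ gives
\[
B_{t-1}y^*+\frac\eta6\one=P_t\Bigl(B_ty^*+\frac\eta6\one\Bigr),
\qquad\text{and hence}\qquad
Ay^*=\frac\eta6(u-\one).
\]
By \eqref{eq:u}, $Ay^*\le0$ and $\langle x_t,Ay^*\rangle=-\eta/6$ for $t\in[K]$.
This is \eqref{eq:goal} with $\gamma=\eta/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Let $K=\lceil k/2\rceil$, so that $K\le T$ and $\min\{H,K\}\ge\frac12\min\{H,k\}$.
We have $3^K\le k2^k+1$, with equality for $k=1$ and because $3^K\le2^{k+1}$ for $k\ge2$.
Case (i) now follows from Theorem~\ref{thm:pure}.

In case (ii), let $\eta=4c\in(0,1]$ and $\rho=n/k\ge16$.
From $\eta^2\le(\log\rho)/k$ and $K\le(k+1)/2$ we get
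\[
(1+\eta^2)^{K-1}\le\rho^{(k-1)/(2k)},
\qquad
8K\le4k(1+1/k)\le k\,4^{1+1/k}\le k\rho^{(k+1)/(2k)} .
\]
The product of the two bounds is $k\rho=n$, so Theorem~\ref{thm:mixed} applies and gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Let $K=\lfloor\log_3m\rfloor$ and $\eta=\sqrt{(1-\alpha)\log n/(2\log m)}\le1$.
Then $\frac13\log m\le K\le\log m\le T$, and
\[
8K(1+\eta^2)^{K-1}\le8n^\alpha e^{\eta^2\log m}=8n^{(1+\alpha)/2}\le n .
\]
Theorem~\ref{thm:mixed} gives $\Reg_T\ge\eta K/6\ge\eta(\log m)/18$, and $18\sqrt2<26$.
\end{proof}

\section{Discussion}\label{sec:discussion}
We close with a consequence for equilibrium computation and a limitation of the method.

\paragraph{Query complexity of approximate Nash equilibria.}
Suppose that a deterministic algorithm asks for $(Ay,A^\top x)$ at $N$ adaptively chosen pairs of real vectors, and then outputs $(\tilde x,\tilde y)\in\Delta_m\times\Delta_n$.
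If $m,n\ge3^{N+1}$, run the construction of Section~\ref{sec:pure} with $K=N+1$, treating the output as round $K$.
Neither the construction nor \eqref{eq:consistent} requires the queries to be distributions.
The output therefore has duality gap at least $\langle e_{i_*},A\tilde y\rangle-\langle\tilde x,Ae_{j_*}\rangle=2/3$.
So guaranteeing a gap below $2/3$ takes at least $\lfloor\log_3\min\{m,n\}\rfloor$ queries.
This sharpens the constants of \citet[Corollary~4]{tsuchiya26}, which gives $\frac1{48}\log_2\min\{m,n\}$ queries for a gap of at most $1/6$.

\paragraph{Open problem.}
\citet{tsuchiya26} asks whether the regret bounds survive when the players randomize.
Our proof does not answer this, since the rows it keeps depend on the realized strategies.
\citet{wu26} give query lower bounds against randomized algorithms, but those bounds grow with the inverse accuracy and not with the numbers of actions.

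\section*{AI Use Statement}
The arguments and the text of this paper were produced by Claude, an AI model.

\end{document}
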